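# Local Well-Posedness and Generic Non-Existence for Elastic Phase Boundaries Driven by a Kinetic Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quasistatic motion of a coherent phase boundary in a hyperelastic body of dimension $d\ge 2$. The normal velocity is a prescribed function of the Eshelby driving force, and the interface carries no energy. We show that local solvability is decided by the sign of an explicit symbol. If the symbol is positive, there is a unique solution for short times, and the interface becomes smooth instantly. If it is negative in one direction at one point, generic nearby interfaces admit no solution of the same Sobolev regularity, however short the time interval. For linearly elastic phases with equal isotropic moduli and a transformation strain that is not a pure dilatation, the second alternative occurs for every smooth inclusion.

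**AMS subject classifications:** 74N20, 35R35, 35R25, 35K55

## 1 Introduction

We study a closed hypersurface $\Gamma(t)$ that separates two phases of an elastic solid, as in a martensitic transformation. Balance of forces does not determine how such an interface moves. Following Abeyaratne and Knowles [AK90, AK06] and Truskinovsky [Tru87], one closes the system by a kinetic relation
$$V=\Phi(f),\qquad f=[W]-\{P\}:[\nabla u].$$
Here $V$ is the normal velocity, $u$ the displacement, $W$ the stored energy and $P$ the stress. The brackets $[\cdot]$ and $\{\cdot\}$ denote the jump and the mean value across $\Gamma$. The driving force $f$ depends non-locally on $\Gamma$, and the law contains no curvature term.

In one space dimension there is an existence theory, even with inertia [AK91, LeF93]. Alber and Zhu [AZ06, AZ07] regularized the quasistatic model and proved existence for the regularization in one dimension. Dondl and Bhattacharya [DB10] added surface energy and obtained solutions under a convergence hypothesis. Alber [Alb15] analysed the Allen–Cahn approximation of interfaces with small surface energy. With inertia, the multi-dimensional theory of [FP07, FMPV26] concerns the stability of planar fronts. To our knowledge it has remained open whether the quasistatic law itself can be solved in several dimensions, starting from a general curved interface.

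Linear analysis suggests that the answer depends on the data. Short-wave instabilities of coherent interfaces go back to Grinfeld [Gri82] and were studied further in [Fri93, EFS07, GKT11]. The symbol $q$ defined in (2.7) is the second-variation quantity behind these stability criteria, and we claim no novelty for it. Our contribution is the nonlinear theory, for arbitrary smooth energies and kinetic relations and for interfaces that need not be planar or at rest.

- If $\Phi'q>0$, the problem is locally well-posed and smoothing (Theorem 3.3).
- If $\Phi'q<0$ at one point and in one direction, generic initial interfaces have no solution in their Sobolev class. If $\Phi'q<0$ in all directions at one point, even generic $C^\infty$ interfaces have no solution (Theorem 4.2).

Theorem 5.2 applies this to linear elasticity with equal moduli, the setting of [AZ06, AZ07]. Unless a certain function on the unit sphere is constant, the problem is ill-posed at *every* smooth inclusion, whatever the loading.

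In Section 2 we reduce the problem to a fully nonlinear equation for a height function and linearize it. Section 3 proves existence by maximal regularity, an approach used for Hele-Shaw type problems in [ES95]. Section 4 proves non-existence. Section 5 treats inclusions in linear elasticity and gives examples of both signs.

## 2 The phase boundary problem and its linearization

### 2.1 The phase boundary problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain. The interface $\Gamma$ is the boundary of an open set $\Omega^-\Subset\Omega$, and $\Omega^+=\Omega\setminus\overline{\Omega^-}$. The unit normal $n$ points into $\Omega^+$, and $[w]=w^+-w^-$.

The energies $W^\pm(x,F)$ are smooth for $x\in\overline\Omega$ and $F$ in open subsets of $\mathbb R^{m\times d}$. We put $P^\pm=D_FW^\pm$ and $\mathbb A^\pm=D_F^2W^\pm$. The body force $b(t,x)$, the boundary datum $g(t,x)$ and the kinetic function $\Phi(x,n,f)$ are smooth. We seek $\Gamma(t)$ and $u(t):\Omega\to\mathbb R^m$ with
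$$-\operatorname{div}P^\pm(x,\nabla u)=b\ \text{ in }\Omega^\pm(t),\qquad [u]=0,\ \ [P]n=0\ \text{ on }\Gamma(t),\qquad u=g\ \text{ on }\partial\Omega, \tag{2.1}$$
$$V=\Phi(x,n,f),\qquad f=[W]-\{P\}:[\nabla u]\quad\text{on }\Gamma(t). \tag{2.2}$$
Since $[u]=0$, we have $[\nabla u]=a\otimes n$ with $a=[\nabla u]n$. Together with $[P]n=0$ this gives $f=[W]-P^+:[\nabla u]$.

We fix a smooth reference interface $\Gamma_*$ with normal $n_*$. We also fix a solution $u_*$ of (2.1) for $\Gamma_*$ and $t=0$ that is smooth up to the boundary in both phases. Our standing assumption is that $u_*$ is stable while the interface is frozen:
$$\int_\Omega \mathbb A^\pm(x,\nabla u_*)\nabla v:\nabla v\,dx\ \ge\ c\int_\Omega|\nabla v|^2\,dx\qquad\text{for all }v\in H^1_0(\Omega;\mathbb R^m), \tag{2.3}$$
with some $c>0$. This implies strong ellipticity in each phase and the complementing condition on $\Gamma_*$.

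Throughout, $r>(d+3)/2$ is fixed. We write $H^s=H^s(\Gamma_*)$ and $\|w\|_s=\|D^sw\|_{L^2}$, where $D=(1-\Delta_{\Gamma_*})^{1/2}$. Let $\iota:\Gamma_*\to\mathbb R^d$ be the inclusion, and let $F_*^\pm$ be smooth extensions of $\nabla u_*|_{\Omega_*^\pm}$.

**Lemma 2.1.** *There are $\kappa,t_0>0$ and a ball $\mathcal X\subset H^r(\Gamma_*;\mathbb R^d)$ of embeddings, centred at $\iota$, with the following properties for $|t|<t_0$ and $X\in\mathcal X$.*

*(i) For $\Gamma=X(\Gamma_*)$, problem (2.1) has exactly one Lipschitz weak solution $u$ with $|\nabla u-F_*^\pm|\le\kappa$ in $\Omega^\pm$.*

*(ii) The maps $(t,X)\mapsto(\nabla u)^\pm\circ X\in H^{r-1}$ are $C^\infty$.*

*(iii) If $X$ is smooth, then $u$ is smooth up to the boundary in both phases and satisfies (2.3), possibly with a smaller $c$.*

*Proof.* Let $E:H^r\to H^{r+1/2}(\mathbb R^d)$ be a bounded extension operator that preserves smoothness and whose values are supported in a fixed compact subset of $\Omega$. For $X$ near $\iota$, the map $\Theta=\mathrm{id}+E(X-\iota)$ is a diffeomorphism of $\overline\Omega$. With $U=u\circ\Theta$ and
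$$\Sigma=P^\pm\big(\Theta,\nabla U(\nabla\Theta)^{-1}\big)\operatorname{cof}\nabla\Theta,$$
problem (2.1) becomes
$$\operatorname{div}\Sigma+b(t,\Theta)\det\nabla\Theta=0\ \text{ in }\Omega_*^\pm,\qquad[\Sigma]n_*=0\ \text{ on }\Gamma_*,\qquad U-g(t)=0\ \text{ on }\partial\Omega .$$
We look for $U\in H^1(\Omega)$ with $U|_{\Omega_*^\pm}\in H^{r+1/2}$. Since $r-\frac12>\frac d2$, the left-hand sides depend smoothly on $(t,X,U)$, with values in
$$H^{r-3/2}(\Omega_*^+)\times H^{r-3/2}(\Omega_*^-)\times H^{r-1}(\Gamma_*)\times H^r(\partial\Omega).$$
Their derivative with respect to $U$ at $(0,\iota,u_*)$ is the linear transmission operator with the coefficients in (2.3). It is bijective by the Lax–Milgram lemma, the regularity theory for transmission problems [McL00, Chapter 4] and interpolation. The implicit function theorem gives existence and (ii).

The difference $v\in H^1_0(\Omega)$ of two solutions as in (i) satisfies $\int\tilde{\mathbb A}\nabla v:\nabla v=0$, where $\tilde{\mathbb A}$ is an average of values of $\mathbb A^\pm$. After pulling back by $\Theta$, these coefficients are uniformly close to those in (2.3) if $\kappa$ and $\mathcal X$ are small. Hence $v=0$.

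The same comparison shows that $u$ satisfies (2.3). Finally, $U$ is $C^2$ up to the boundary in both phases, so smoothness in (iii) follows from elliptic regularity [ADN64]. ∎

We always use the solution $u$ of Lemma 2.1. Let $n_X$ be the normal of $X(\Gamma_*)$, regarded as a function on $\Gamma_*$, and set
$$\mathcal V(t,X)=\Phi(X,n_X,f\circ X)\in H^{r-1}.$$
This map is $C^\infty$. By the uniqueness in Lemma 2.1 it does not depend on the parametrization:
$$\mathcal V(t,X\circ\tau)=\mathcal V(t,X)\circ\tau \tag{2.4}$$
for smooth diffeomorphisms $\tau$ of $\Gamma_*$ near the identity.

As in Hanzawa's transformation [Han81], we describe the interface by a height function $h$, through $X_h=\iota+hn_*$. Let $\mathcal O=\{h\in H^r:\|h\|_r<\delta\}$, where $\delta$ is so small that all $X_h$ stay a positive distance away from $\partial\mathcal X$. Then (2.1)–(2.2) takes the form
$$\partial_th=\mathcal N(t,h):=\frac{\mathcal V(t,X_h)}{n_*\cdot n_{X_h}},\qquad h(0)=h_0. \tag{2.5}$$
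A *solution* on an interval $J\subset(-t_0,t_0)$ is a function $h\in C(J;\mathcal O)\cap C^1(J;H^{r-1})$ that satisfies this differential equation. We will decrease $\delta$ and $t_0$ finitely many times. In particular, we assume that $\mathcal N$ and $D_h\mathcal N$ are bounded and Lipschitz continuous on $(-t_0,t_0)\times\mathcal O$.

**Lemma 2.2.** *Let $Y$ be a smooth vector field on $\Gamma_*$ with flow $\tau_\varepsilon$. There is a map $\mathcal N_\varepsilon(t,h)\in H^{r-1}$, of class $C^\infty$ in $(\varepsilon,t,h)$ for small $|\varepsilon|$ and $h\in\mathcal O$, such that $\mathcal N_0=\mathcal N$ and*
$$\mathcal N_\varepsilon(t,h\circ\tau_\varepsilon)=\mathcal N(t,h)\circ\tau_\varepsilon .$$
*With $R=\partial_\varepsilon\mathcal N_\varepsilon|_{\varepsilon=0}$, every $h\in\mathcal O\cap H^{r+1}$ satisfies*
$$Y\mathcal N(t,h)=D_h\mathcal N(t,h)\,Yh+R(t,h). \tag{2.6}$$

*Proof.* The embedding $X=\iota\circ\tau_\varepsilon+h\,(n_*\circ\tau_\varepsilon)$ depends smoothly on $(\varepsilon,h)$. Put
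$$\mathcal N_\varepsilon(t,h)=\frac{\mathcal V(t,X)}{(n_*\circ\tau_\varepsilon)\cdot n_X}.$$
The first identity follows from (2.4). If $h\in H^{r+1}$, then $\varepsilon\mapsto h\circ\tau_\varepsilon$ is $C^1$ with values in $H^r$. Differentiating at $\varepsilon=0$ gives (2.6). ∎

### 2.2 Linearization of the driving force and the kinetic relation

Let $X\in\mathcal X$ be smooth, $\Gamma=X(\Gamma_*)$, and let $u$ be the corresponding equilibrium. Fix $x\in\Gamma$ and $\xi\in T_x\Gamma\setminus\{0\}$, and evaluate $\mathbb A^\pm$, $a$ and $[P]$ at $x$. We write $\langle z,w\rangle=z\cdot\bar w$ on $\mathbb C^m$. For a function $v(s)\in\mathbb C^m$ put $G_v=v'\otimes n+iv\otimes\xi$.

By strong ellipticity, for each $\varphi\in\mathbb C^m$ the system
$$(\mathbb A^\pm G_v)'n+i(\mathbb A^\pm G_v)\xi=0\quad\text{for }\pm s>0,\qquad v(0)=\varphi$$
has exactly one decaying solution. Define $\Lambda^\pm(x,\xi)\varphi=\mp(\mathbb A^\pm G_v(0))n$. Integration by parts gives
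$$\langle\Lambda^\pm\varphi,\varphi\rangle=\int_{\pm s>0}\mathbb A^\pm G_v:\overline{G_v}\,ds,$$
so $\Lambda^\pm$ is Hermitian.

We will use the following standard fact several times. Let $B$ be a classical pseudodifferential operator of order $\mu$ with principal symbol $\sigma_B$. Let $\phi$ be real and smooth, with $d\phi\neq0$ on the support of a smooth function $\chi$. Then $e_N=\chi e^{iN\phi}$ satisfies
$$N^{-\mu}Be_N-\sigma_B(\cdot,d\phi)e_N\to0\quad\text{in }L^2\text{ as }N\to\infty. \tag{$*$}$$

By (2.3), the Dirichlet problem for $\operatorname{div}(\mathbb A^\pm\nabla v)=0$ in $\Omega^\pm$, with $v=\varphi$ on $\Gamma$ and $v=0$ on $\partial\Omega$, is uniquely solvable. The Dirichlet-to-Neumann maps $\mathbf\Lambda^\pm\varphi=\mp(\mathbb A^\pm\nabla v)n$ are classical pseudodifferential operators of order one with principal symbols $\Lambda^\pm$. This follows from the theory of the Calderón projector [Hör85, Section 20.1].

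Green's formula and (2.3) give
$$((\mathbf\Lambda^++\mathbf\Lambda^-)\varphi,\varphi)_{L^2}\ge c\|\varphi\|^2_{H^{1/2}(\Gamma)}.$$
By $(*)$, the matrix $\Lambda^++\Lambda^-$ is positive definite. Hence $\mathbf\Lambda^++\mathbf\Lambda^-$ is elliptic and invertible, and its inverse is a classical operator of order $-1$. We define
$$q(x,\xi)=\langle\Lambda^+a,a\rangle-\big\langle(\Lambda^++\Lambda^-)^{-1}\ell,\ell\big\rangle,\qquad \ell=\Lambda^+a-i[P]\xi . \tag{2.7}$$
This function is real, even in $\xi$, and positively homogeneous of degree one. It depends continuously on $(\mathbb A^\pm,a,[P],n,\xi)$.

**Lemma 2.3.** *For smooth $w$, let $\delta f$ be the derivative at $\varepsilon=0$ of the driving force of the interface $\{x+\varepsilon w(x)n(x):x\in\Gamma\}$, pulled back to $\Gamma$. Then $w\mapsto\delta f$ is a classical pseudodifferential operator of order one with principal symbol $-q$.*

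*Proof.* By Lemma 2.1(iii) we may take $\Gamma$ as the reference interface. Put $Z=E(wn)$, and define the derivative of the displacement at fixed $x$ in each phase by
$$\dot u=\partial_\varepsilon U|_{\varepsilon=0}-\nabla u\,Z.$$
It is smooth in each phase, satisfies $\operatorname{div}(\mathbb A^\pm\nabla\dot u)=0$, and vanishes on $\partial\Omega$. The derivative of the normal is $-\nabla_\Gamma w$. Differentiating the two jump conditions therefore gives
$$[\dot u]=-wa,\qquad[\mathbb A\nabla\dot u]n=[P]\nabla_\Gamma w+c_1w .$$
Here and below $c_1,c_2$ are smooth coefficients, built from normal derivatives of the unperturbed fields. With $\varphi=\dot u^-|_\Gamma$ we have $\dot u^+|_\Gamma=\varphi-wa$, and hence
$$(\mathbf\Lambda^++\mathbf\Lambda^-)\varphi=\mathbf\Lambda^+(wa)-[P]\nabla_\Gamma w-c_1w .$$
So $w\mapsto\varphi$ has order zero and principal symbol $(\Lambda^++\Lambda^-)^{-1}\ell$.

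Next we differentiate $f=[W]-P^+:[\nabla u]$ and obtain
$$\begin{aligned}\delta f&=[P:\nabla\dot u]-P^+:[\nabla\dot u]-(\mathbb A^+\nabla\dot u^+):(a\otimes n)+c_2w\\&=[P]:\nabla\dot u^--a\cdot(\mathbb A^+\nabla\dot u^+)n+c_2w .\end{aligned}$$
Because $[P]n=0$, only tangential derivatives enter the first term. Thus
$$\delta f=[P]:\nabla_\Gamma\varphi+a\cdot\mathbf\Lambda^+(\varphi-wa)+c_2w .$$
With $\hat\varphi=(\Lambda^++\Lambda^-)^{-1}\ell$, the principal symbol of this operator is
$$i[P]\xi\cdot\hat\varphi+a\cdot\Lambda^+(\hat\varphi-a)=\langle\hat\varphi,\ell\rangle-\langle\Lambda^+a,a\rangle=-q.$$
∎

**Remark 2.4.** Let $v$ be the decaying solution on the two half-lines with $v(0-)=\hat\varphi$ and $v(0+)=\hat\varphi-a$. The last computation can be written as
$$[v]=-a,\qquad[\mathbb AG_v]n=i[P]\xi,\qquad -q=[P]:G_v(0-)-a\cdot(\mathbb A^+G_v(0+))n. \tag{2.8}$$

For smooth $v\in\mathcal O$, let $\gamma_v$ be the function $\partial_f\Phi(x,n,f)\,q(x,\xi)$ for the interface $X_v(\Gamma_*)$ at time $0$, pulled back to $T^*\Gamma_*\setminus0$. Put $\gamma=\gamma_0$. By Lemma 2.1(ii), $\gamma_v\to\gamma$ uniformly on $|\xi|=1$ as $\|v\|_r\to0$.

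**Lemma 2.5.** *For smooth $v\in\mathcal O$, the operator $D_h\mathcal N(0,v)$ is a classical pseudodifferential operator of order one. The real part of its principal symbol is $-\gamma_v$.*

*Proof.* Put $X=X_v$ and $j=n_*\cdot n_X$. Decompose $n_*=jn_X+dX(Z)$, where $Z$ is a smooth vector field on $\Gamma_*$.

By (2.4), applied to the flow of $wZ$, the derivative of $\mathcal V$ in the direction $w\,dX(Z)$ is $wZ(\mathcal V)$. This has order zero in $w$. The derivative in the direction $jwn_X$ is $\partial_f\Phi\,\delta f(jw)$ plus a first-order differential operator with real coefficients, which comes from the first two arguments of $\Phi$. The derivative of the denominator in (2.5) is another such operator.

First-order differential operators with real coefficients have purely imaginary principal symbols. After division by $j$, the claim follows from Lemma 2.3. ∎

## 3 Local existence of solutions for a positive symbol

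### 3.1 The linearized problem

Let $J$ be a compact interval of length at most one, with left endpoint $t_1$, and let $0<\alpha<1$. Put
$$\mathbb E=\{w\in C^\alpha(J;H^r)\cap C^{1+\alpha}(J;H^{r-1}):w(t_1)=\partial_tw(t_1)=0\},$$
$$\mathbb F=\{\rho\in C^\alpha(J;H^{r-1}):\rho(t_1)=0\}.$$
We abbreviate $\mathcal L=\mathcal L(H^r,H^{r-1})$.

**Lemma 3.1.** *Let $A$ be a classical pseudodifferential operator of order one with $\operatorname{Re}\sigma_A\le-c|\xi|$, $c>0$. Then there is $\eta>0$ with the following properties.*

*(i) If $\|B\|_{\mathcal L}\le\eta$, then $A+B$ with domain $H^r$ generates an analytic semigroup in $H^{r-1}$.*

*(ii) Let $B\in C(J;\mathcal L)$ with $\|B(t)\|_{\mathcal L}\le\eta$. If $z\in C(J;H^r)\cap C^1(J;H^{r-1})$ solves $\partial_tz=(A+B(t))z$ with $z(t_1)=0$, then $z=0$.*

*(iii) If moreover $B\in C^\alpha(J;\mathcal L)$, then $\partial_t-A-B(\cdot):\mathbb E\to\mathbb F$ is an isomorphism.*

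*Proof.* The operator $\tilde A=D^{r-1}AD^{1-r}$ has the same principal symbol as $A$. By Gårding's inequality,
$$-\operatorname{Re}(\tilde Aw,w)_{L^2}\ge c'\|w\|_{1/2}^2-C\|w\|_0^2,$$
and the form $(\tilde Aw,w')_{L^2}$ is bounded on $H^{1/2}$. So $\tilde A$ generates an analytic semigroup in $L^2$, and its domain is $H^1$ by ellipticity. This property is stable under small relatively bounded perturbations, which gives (i).

In a Hilbert space every analytic generator has maximal $L^2$-regularity [dS64]. In (ii) we therefore have
$$\|z\|_{L^2(J;H^r)}\le C\|Bz\|_{L^2(J;H^{r-1})}\le C\eta\|z\|_{L^2(J;H^r)},$$
with $C$ independent of $J$. We take $C\eta<1$.

Statement (iii) is maximal Hölder regularity for a Hölder continuous family of analytic generators with constant domain [Lun95, Section 6.1]. Its compatibility condition holds because the data vanish at $t_1$. ∎

### 3.2 The nonlinear problem

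The next lemma is a localized form of the parameter trick of Angenent [Ang90]; see also [EPS03]. We use it forward in time in this section and backward in time in the next.

**Lemma 3.2.** *Let $Y$ be a smooth vector field on $\Gamma_*$. Assume one of the following:*

*(a) $\gamma>0$ on $T^*\Gamma_*\setminus0$;*

*(b) $\gamma(x,\xi)<0$ for all $x\in\operatorname{supp}Y$ and all $\xi\ne0$.*

*Let $\delta$ and $t_0$ be small enough; in case (a) the choice does not depend on $Y$. Let $h\in C^\alpha([t_1,t_2];H^r)$ be a solution. Then $Y^kh(t)\in H^r$ for all $k\in\mathbb N$. This holds for $t\in(t_1,t_2]$ in case (a) and for $t\in[t_1,t_2)$ in case (b).*

*Proof.* Put $A=D_h\mathcal N(0,0)$. In case (a) let $L=0$ and $t_*=t_1$. Then Lemma 3.1 applies to $A$.

In case (b) choose a smooth $\chi$ with $\chi=1$ on $\operatorname{supp}Y$ and with $\gamma<0$ over $\operatorname{supp}\chi$. Let
$$L=K(1-\chi)D(1-\chi),\qquad t_*=t_2.$$
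The real part of the principal symbol of $A+L$ is $-\gamma+K(1-\chi)^2|\xi|$, which is positive for large $K$. So Lemma 3.1 applies to $-(A+L)$. In this case we use it with time reversed, and the elements of $\mathbb E$ and $\mathbb F$ vanish at $t_2$.

In both cases choose $\delta$ and $t_0$ so that $\|D_h\mathcal N-A\|_{\mathcal L}\le\eta/2$ on $(-t_0,t_0)\times\mathcal O$. Put $\theta(t)=(t-t_*)^2$ and
$$\mathcal G(\varepsilon,w)=\partial_t(h+w)-\mathcal N_{\varepsilon\theta}(\cdot,h+w)-\varepsilon\theta'\,Y(h+w)-Lw .$$
The equation gives $\partial_th\in C^\alpha(J;H^{r-1})$, and $h$ has compact range in $\mathcal O$. Hence $\mathcal G$ is a smooth map from a neighbourhood of $0$ in $\mathbb R\times\mathbb E$ into $\mathbb F$, with $\mathcal G(0,0)=0$. Its derivative
$$D_w\mathcal G(0,0)=\partial_t-D_h\mathcal N(\cdot,h)-L$$
is an isomorphism by Lemma 3.1(iii). So there is a smooth curve $\varepsilon\mapsto w_\varepsilon\in\mathbb E$ with $w_0=0$ and $\mathcal G(\varepsilon,w_\varepsilon)=0$.

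Now let $h^\varepsilon(t)=h(t)\circ\tau_{\varepsilon\theta(t)}$. This function lies in $C(J;H^r)\cap C^1(J;H^{r-1})$ and tends to $h$ in $C(J;H^r)$ as $\varepsilon\to0$. By Lemma 2.2,
$$\partial_th^\varepsilon=\mathcal N_{\varepsilon\theta}(\cdot,h^\varepsilon)+\varepsilon\theta'\,Yh^\varepsilon .$$
Moreover $h^\varepsilon-h$ vanishes outside $\operatorname{supp}Y$, so $L(h^\varepsilon-h)=0$. Thus $h^\varepsilon-h$ solves the same equation as $w_\varepsilon$.

The difference $z=h^\varepsilon-h-w_\varepsilon$ satisfies $z(t_*)=0$ and $\partial_tz=(A+L+B(t))z$, where $\|B(t)\|_{\mathcal L}\le\eta$ for small $\varepsilon$. By Lemma 3.1(ii), $z=0$.

Therefore $\varepsilon\mapsto h^\varepsilon(t)\in H^r$ is smooth near $0$. Its $k$-th derivative at $0$, computed in the sense of distributions, is $\theta(t)^kY^kh(t)$. ∎

**Theorem 3.3.** *Assume (2.3) and $\gamma>0$ on $T^*\Gamma_*\setminus0$. Then there are $\delta_0,T,C>0$ such that (2.5) has a unique solution*
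$$h\in C([0,T];H^r)\cap C^1([0,T];H^{r-1})$$
*for every $h_0$ with $\|h_0\|_r\le\delta_0$. Two such solutions satisfy $\|h(t)-\tilde h(t)\|_r\le C\|h_0-\tilde h_0\|_r$. For $t>0$ the interface $\Gamma(t)$ is of class $C^\infty$.*

*Proof.* We use the following result [Lun95, Theorem 8.1.1 and Corollary 8.1.2]. Let $E_1\hookrightarrow E_0$ be Banach spaces with dense embedding, and let $\mathcal O\subset E_1$ be open. Let $\mathcal N(t,h)\in E_0$ be smooth for $h\in\mathcal O$, and suppose that each $D_h\mathcal N(t,h)$ generates an analytic semigroup in $E_0$ with domain $E_1$. Then, for all initial values near a given point of $\mathcal O$, the equation $\partial_th=\mathcal N(t,h)$ has a solution in $C([0,T];\mathcal O)\cap C^1([0,T];E_0)$, with a common $T$. The solution is locally Hölder continuous on $(0,T]$ with values in $E_1$, and it depends Lipschitz continuously on the initial value.

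Take $E_1=H^r$, $E_0=H^{r-1}$ and $A=D_h\mathcal N(0,0)$. Choose $\delta$ and $t_0$ as in Lemma 3.2(a). By Lemmas 2.5 and 3.1(i) the hypotheses are satisfied. This gives existence and Lipschitz dependence.

Since $\mathcal O$ is convex, the difference of two solutions with the same initial value solves an equation as in Lemma 3.1(ii). This gives uniqueness.

Finally, let $Y_1,\dots,Y_l$ span every tangent space of $\Gamma_*$. By Lemma 3.2(a), $\sum_jY_j^{2k}h(t)\in H^r$ for $t>0$ and all $k$. The operator $\sum_jY_j^{2k}$ is elliptic of order $2k$, so $h(t)\in H^{r+2k}$. ∎

## 4 Non-existence of solutions for a symbol with a negative direction

We now assume that
$$\gamma(x_0,\xi_0)<0\qquad\text{for some }(x_0,\xi_0)\in T^*\Gamma_*\setminus0. \tag{4.1}$$
The equation may then be backward parabolic in some directions and forward parabolic in others, so reversing time does not help in general. Instead we test with oscillating functions, as in the Lax–Mizohata theorem. For nonlinear results of this kind for differential systems, see [Mét05].

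Choose a smooth real function $\phi$ with $d\phi(x_0)=\xi_0$. Choose a smooth vector field $Y$ with $Y\phi=1$ on a neighbourhood $U$ of $x_0$. We decrease $\delta$ and $t_0$ so that the map $R$ in (2.6) is Lipschitz continuous, and so that $\gamma_v(x_0,\xi_0)\le-c_0<0$ for all smooth $v\in\mathcal O$.

For integers $M>1/t_0$, let $S_M$ be the set of initial values of solutions on $[0,1/M]$ that satisfy
$$\|h(t)\|_r\le\delta-1/M,\qquad\|h(t)\|_{r+1}\le M .$$

**Lemma 4.1.** *The set $S_M$ is closed in $H^{r+1}$ and has empty interior.*

*Proof.* Constants $C_M$ below may depend on $M$, but not on $\varepsilon$, $\chi$ or $N$.

*Step 1: closedness.* Since $\mathcal N$ is bounded in $H^{r-1}$, interpolation between $H^{r-1}$ and $H^{r+1}$ shows that the solutions in question satisfy
$$\|h(t)-h(s)\|_r\le C_M|t-s|^{1/2}. \tag{4.2}$$
By the Arzelà–Ascoli theorem they form a relatively compact set in $C([0,1/M];H^r)$. Limits are again solutions with the same bounds. Hence $S_M$ is closed.

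*Step 2: test functions.* Fix a smooth $v\in\mathcal O$. Put $A=D_h\mathcal N(0,v)$ and $\lambda=\sigma_A(x_0,\xi_0)$. By Lemma 2.5, $\operatorname{Re}\lambda\ge c_0$.

Let $\varepsilon>0$. Choose a real $\chi\in C_c^\infty(U)$ with $\|\chi\|_{L^2}=1$, supported close to $x_0$, and put $z_N=N^r\chi e^{iN\phi}$. Apply $(*)$ to the operators $D^{-r}$, $D^{1-r}$ and $D^{-r}A^*$. If the support of $\chi$ is small enough, we obtain for large $N$
$$\|z_N\|_{-r}\le C,\qquad\|z_N\|_{1-r}\le CN,\qquad\|A^*z_N-\bar\lambda Nz_N\|_{-r}\le\varepsilon N, \tag{4.3}$$
with $C$ independent of $\chi$. Also $z_N\to0$ in the sense of distributions. Hence $z_N\rightharpoonup0$ in $H^{-r}$ and $N^{-1}z_N\rightharpoonup0$ in $H^{1-r}$.

*Step 3: a constraint on the initial value.* Let $h_0\in S_M$, with solution $h$. Put $y=Yh$ and $\psi(t)=(y(t),z_N)_{L^2}$. Then $\|y(t)\|_r\le C_M$ and $|\psi(t)|\le C_M$. By (2.6),
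$$\partial_ty=Ay+R(0,v)+e(t),\qquad e=\big(D_h\mathcal N(t,h)-A\big)y+R(t,h)-R(0,v).$$
The Lipschitz bounds and (4.2) give
$$\|e(t)\|_{r-1}\le C_M\big(\|h_0-v\|_r+t^{1/2}\big).$$
Using (4.3), we find $\psi'=\lambda N\psi+\rho$ with
$$|\rho(t)|\le C_MN\big(\varepsilon+\|h_0-v\|_r+t^{1/2}\big)+o(N).$$
The last term is $|(R(0,v),z_N)_{L^2}|$, which does not depend on $h$.

We integrate backward from $t=1/M$:
$$\psi(0)=e^{-\lambda N/M}\psi(1/M)-\int_0^{1/M}e^{-\lambda Nt}\rho(t)\,dt .$$
Since $\operatorname{Re}\lambda\ge c_0$, it follows that
$$|(Yh_0,z_N)_{L^2}|\le C_M\big(\varepsilon+\|h_0-v\|_r\big)+o(1)\qquad\text{as }N\to\infty, \tag{4.4}$$
uniformly in $h_0\in S_M$.

*Step 4: violating the constraint.* Let $w_N=N^{-r-1}\chi\cos(N\phi)$. By $(*)$, for large $N$ we have $\|w_N\|_{r+1}\le C$ and $\|w_N\|_r\le C/N$, with $C$ independent of $\chi$. Since $Y\phi=1$ on $\operatorname{supp}\chi$,
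$$(Yw_N,z_N)_{L^2}=-\int\chi^2\sin(N\phi)e^{-iN\phi}+O(N^{-1})\ \longrightarrow\ \frac i2 .$$
Also $(Yv,z_N)_{L^2}\to0$.

Given $\zeta>0$, choose $\varepsilon$ with $C_M\varepsilon<\zeta/2$. Then $h_0=v+\zeta w_N$ violates (4.4) for large $N$. So there are points outside $S_M$ within distance $C\zeta$ of $v$ in $H^{r+1}$. Since $\zeta$ is arbitrary and smooth functions are dense, $S_M$ contains no open set. ∎

**Theorem 4.2.** *Assume (2.3) and (4.1), and let $\delta$ be small enough. Let $S$ be the set of $h_0\in\mathcal O\cap H^{r+1}$ for which (2.5) has, for some $T>0$, a solution on $[0,T]$ that is bounded in $H^{r+1}$.*

*(i) The set $S$ is meagre in $\mathcal O\cap H^{r+1}$. In particular, a dense $G_\delta$ set of initial interfaces admits no such solution.*

*(ii) If $\gamma(x_0,\xi)<0$ for all $\xi\neq0$, then $S\cap C^\infty$ is meagre in $\mathcal O\cap C^\infty(\Gamma_*)$ for the $C^\infty$ topology. For $d=2$ this hypothesis follows from (4.1).*

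*Proof.* We have $S=\bigcup_MS_M$, so (i) follows from Lemma 4.1 and Baire's theorem.

For (ii), choose a vector field $Y$ with $Y(x_0)\neq0$ that satisfies Lemma 3.2(b), and decrease $\delta$ and $t_0$ accordingly. By (4.2) and Lemma 3.2, every $h_0\in S_M$ satisfies $Y^kh_0\in H^r$ for all $k$.

The set $S_M\cap C^\infty$ is closed in $C^\infty$. Suppose that it has an interior point. Then it contains all smooth functions in some ball of $H^l$, with $l\ge r+1$. Since $S_M$ is closed in $H^{r+1}$, it contains the whole ball. But $Y(x_0)\ne0$, so this ball contains functions with $Y^kh_0\notin H^r$ for some $k$. This contradiction shows that $S_M\cap C^\infty$ is nowhere dense.

For $d=2$ the last assertion holds because $q$ is even in $\xi$. ∎

**Remark 4.3.** The mechanism in (ii) is that the existence of a solution forces extra regularity of its initial value. The same mechanism is known for vortex sheets [Leb02].

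## 5 Coherent inclusions in linear elasticity

Let $m=d$, let $e(F)$ be the symmetric part of $F$, and take
$$W^\pm(F)=\tfrac12\,\mathbb C^\pm\big(e(F)-\varepsilon^\pm\big):\big(e(F)-\varepsilon^\pm\big)+w^\pm .$$
The tensors $\mathbb C^\pm$ are constant, symmetric and positive definite on symmetric matrices. The strains $\varepsilon^\pm$ and the energies $w^\pm$ are constant as well. We write $\mathbb CF$ for $\mathbb Ce(F)$. By Korn's inequality, (2.1) has a unique solution for every interface, and (2.3) always holds. Throughout this section we assume $\partial_f\Phi>0$.

### 5.1 Equal moduli

Let $\mathbb C^+=\mathbb C^-=\mathbb C$ and $\tau=\mathbb C(\varepsilon^+-\varepsilon^-)$. For $k\ne0$ define
$$\mathsf A(k)z=\mathbb C(z\otimes k)k,\qquad\beta(k)=\tau k\cdot\mathsf A(k)^{-1}\tau k .$$
The function $\beta$ is even and homogeneous of degree zero. Up to its sign and an additive constant, it is Khachaturyan's elastic kernel [Kha83].

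**Lemma 5.1.** *For every interface and every loading,*
$$q(x,\xi)=\frac1{2\pi}\lim_{K\to\infty}\int_{-K}^K\big(\beta(n)-\beta(\xi+\omega n)\big)\,d\omega .$$

*Proof.* We have $[P]=\mathbb C(a\otimes n)-\tau$. So $[P]n=0$ gives $\mathsf A(n)a=\tau n$, and hence $\tau:(a\otimes n)=\beta(n)$.

Let $v$ be as in (2.8) and $G=G_v$. Then $[G]=[v']\otimes n-ia\otimes\xi$. Therefore
$$\mathbb C(a\otimes n):[G]=ia\cdot[P]\xi,\qquad[P]:[G]=-ia\cdot[P]\xi,$$
and subtracting gives $\tau:[G]=2ia\cdot[P]\xi$. The last formula in (2.8) becomes
$$-q=-\tau:G(0-)-\mathbb C(a\otimes n):[G]=-\tau:G(0-)-\tfrac12\tau:[G].$$
That is, $q=\tau:\{G\}$.

Now take the Fourier transform in $s$, with dual variable $\omega$, and put $k=\xi+\omega n$. The jump $[v]=-a$ gives $\hat G=i\hat v\otimes k+a\otimes n$. The differential equation and the jump of the traction give $(\mathbb C\hat G)k=[P]\xi=[P]k$. Hence $i\mathsf A(k)\hat v=-\tau k$, and
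$$\tau:\hat G=\beta(n)-\beta(k).$$
The function $G$ is piecewise smooth and decays exponentially. So the symmetric Fourier inversion integral at $s=0$ converges to $\{G\}$. ∎

**Theorem 5.2.** *Let $\mathbb C^+=\mathbb C^-$ and $\partial_f\Phi>0$, and suppose that $\beta$ is not constant. Then the conclusion of Theorem 4.2(i) holds at every smooth interface $\Gamma_*$, for all $b$ and $g$.*

*The conclusion of Theorem 4.2(ii) holds as well if some minimum point of $\beta$ on the unit sphere lies on no great circle of minimum points. This is always so for $d=2$.*

*If $\mathbb C$ is isotropic, then $\beta$ is constant if and only if $\varepsilon^+-\varepsilon^-$ is a multiple of the identity.*

*Proof.* Let $\nu$ minimize $\beta$ on the unit sphere, and let $x_0$ maximize $x\cdot\nu$ on $\Gamma_*$. Then $n_*(x_0)=\nu$, so at $x_0$ the integrand in Lemma 5.1 is non-positive. It vanishes identically only if the great circle spanned by $\nu$ and $\xi$ consists of minimum points. For every other $\xi$ we have $q(x_0,\xi)<0$. These great circles cover the sphere and $\beta$ is not constant, so such a $\xi$ exists. This proves the first two assertions.

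In the isotropic case, with Lamé constants $\lambda$ and $\mu$, we have for $|k|=1$
$$\mu\beta(k)=|\tau k|^2-\vartheta\,(k\cdot\tau k)^2,\qquad\vartheta=\frac{\lambda+\mu}{\lambda+2\mu}\in(0,1).$$
This is constant if $\tau$ is a multiple of the identity.

Conversely, let $\beta$ be constant. Evaluating at eigenvectors shows that all eigenvalues of $\tau$ have the same modulus $p$, and that $\mu\beta=(1-\vartheta)p^2$. Suppose that $p>0$ and that both signs occur. The unit vector bisecting two corresponding eigenvectors then gives $\mu\beta=p^2$, a contradiction. So $\tau$ is a multiple of the identity, and hence so is $\varepsilon^+-\varepsilon^-$. ∎

For example, let $d=3$, let $\mathbb C$ be isotropic, and let $\varepsilon^+-\varepsilon^-$ be a non-zero simple shear. Then $\tau$ has a one-dimensional kernel, and $\beta\ge0$ vanishes only on that kernel. So Theorem 4.2(ii) applies, and a generic $C^\infty$ inclusion admits no smooth evolution.

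### 5.2 Different moduli

Both alternatives occur in physically relevant situations. Let $d=3$, and let $\Omega^-$ and $\Omega$ be concentric balls centred at the origin. Take isotropic phases with Lamé constants $\lambda_\pm,\mu_\pm$ and with dilatational strains $\varepsilon^\pm$. Let $b=0$, and let $g$ be a multiple of $x$.

Then $u_*$ is a multiple of $x$ in $\Omega^-$ and a linear combination of $x$ and $x/|x|^3$ in $\Omega^+$. Hence
$$a=a_0n,\qquad[P]=-2\mu_+a_0\,(I-n\otimes n)$$
for a constant $a_0$, which we assume to be non-zero.

For $|\xi|=1$ put $p_1=(n-i\xi)/\sqrt2$, $p_2=(n+i\xi)/\sqrt2$ and $\varkappa_\pm=(\lambda_\pm+3\mu_\pm)/(\lambda_\pm+\mu_\pm)$. The classical plane-strain solutions for a half-space give
$$\Lambda^+p_1=2\mu_+p_1,\qquad\Lambda^+p_2=\frac{2\mu_+}{\varkappa_+}p_2,\qquad\Lambda^-p_2=2\mu_-p_2 .$$
Therefore
$$\ell=\sqrt2\,\mu_+a_0(1+\varkappa_+^{-1})\,p_2,\qquad\langle\Lambda^+a,a\rangle=\mu_+a_0^2(1+\varkappa_+^{-1}),$$
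and (2.7) yields
$$q(x,\xi)=\frac{a_0^2\,\mu_+(\varkappa_++1)}{\mu_++\varkappa_+\mu_-}\,(\mu_--\mu_+)\,|\xi| .$$

If the inclusion is stiffer in shear than the matrix, Theorem 3.3 applies and all nearby shapes evolve uniquely. If it is softer, Theorem 4.2(ii) applies and generic nearby smooth shapes have no evolution. The threshold agrees with the linear stability analysis of spherical nuclei in [EFS07].

**Remark 5.3.** Theorems 3.3 and 4.2 leave undecided only the borderline case in which $\gamma\ge0$ and $\gamma$ has a zero. This case includes equal moduli with constant $\beta$, where $q\equiv0$. Interfaces that meet $\partial\Omega$ are not treated here.
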